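# One constrained minimization for Bernard's forcing theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *The dynamics of pseudographs in convex Hamiltonian systems*, Bernard proved two forcing theorems, the Mather and Arnold mechanisms, and deduced diffusion in a priori unstable systems. We obtain both mechanisms from one theorem, proved by minimizing the action over chains that stay for a long time in one set and then for a long time in another. The proof of this theorem uses neither static classes nor the existence of heteroclinic orbits. We recover Bernard's forcing and diffusion theorems at full strength, starting from Tonelli's theorem and elementary properties of semiconcave functions.

## 1. Results and earlier work

### Setting

Let $M$ be a compact connected manifold without boundary, and let $\pi:T^*M\to M$ be the projection. Let $H(t,x,p)$ be a $C^2$ Hamiltonian that is $1$-periodic in $t$ and superlinear in $p$, with $\partial_p^2H>0$ and complete flow. Write $\phi$ for its time-one map and $L$ for its Lagrangian. We use the definitions of [B].

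A function is *semiconcave* if, locally in charts, it is the sum of a concave function and a smooth one. A smooth closed one-form $\eta$ and a semiconcave function $u$ define a *pseudograph* of class $[\eta]\in H^1(M,\mathbb R)$:
$$G(\eta,u)=\{\eta_x+du_x:\ u\text{ is differentiable at }x\}.$$
We write $c\vdash_N c'$ if, for every pseudograph $G$ of class $c$, there is a pseudograph $G'$ of class $c'$ with
$$\overline{G'}\subset\bigcup_{n=1}^N\phi^n(G).$$
Two classes *force each other* if this holds in both directions for some $N$. This relation is symmetric and transitive, and Corollary 2 includes reflexivity. Its equivalence classes are the *forcing classes*.

Let $A^n_\eta(x,y)$ be the minimum of $\int_0^n\bigl(L(t,\gamma,\dot\gamma)-\eta(\dot\gamma)\bigr)dt$ over curves from $x$ to $y$. For continuous functions on $M$ and $M^2$, put
$$(u*B)(y)=\min_x\,[u(x)+B(x,y)],\qquad (B*C)(x,y)=\min_z\,[B(x,z)+C(z,y)].$$
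A *weak KAM solution*, or simply a *solution*, of class $c=[\eta]$ is a continuous function $u$ such that $u*A^1_\eta-u$ is constant. Put
$$\tilde I(u)=\bigcap_{n\ge0}\phi^{-n}\bigl(\overline{G(\eta,u)}\bigr),\qquad I(u)=\pi\tilde I(u).$$
The Mañé set $\tilde{\mathcal N}(c)$ is the union of the sets $\tilde I(u)$, and the Aubry set $\tilde{\mathcal A}(c)$ is their intersection.

For compact $K\subset M$, let $R(K)$ be the space of cohomology classes that have a representative vanishing near $K$. A compact subset of a manifold is *acyclic* if it has an open neighbourhood whose loops are all zero in the real homology of the manifold.

### Statements

**Theorem 1.** *Let $\tilde W,\tilde V$ be relatively open and closed subsets of $\tilde{\mathcal N}(c_0)$ which cover it, each containing a forward orbit of $\phi$. Put*
$$\tilde X=\tilde W\cap\phi^{-1}\tilde V,\qquad E=\bigcap_u R\bigl(\pi(\tilde X\cap\tilde I(u))\bigr),$$
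*where $u$ runs over the solutions of class $c_0$. Then there is $N$ such that $c\vdash_N c'$ for all $c,c'$ sufficiently close to $c_0$ with $c'-c\in E$.*

The choice $\tilde W=\tilde V=\tilde{\mathcal N}(c_0)$ gives the Mather mechanism at once.

**Corollary 2** ([B, Theorem 0.11]). *Put $R(c_0)=\bigcap_uR(I(u))$. If $c$ is sufficiently close to $c_0$ and $c-c_0\in R(c_0)$, then $c$ and $c_0$ force each other.*

Disjoint sets $\tilde W,\tilde V$ give the Arnold mechanism.

**Corollary 3.** *Let $Y_0,Y_1\subset\tilde{\mathcal N}(c_0)$ be disjoint, nonempty, compact and forward invariant. Suppose that no connected component of $\tilde{\mathcal N}(c_0)$ meets both, and that every component meeting neither is acyclic in $T^*M$. Then $c_0$ is interior to its forcing class. The conditions on components hold whenever $\tilde{\mathcal N}(c_0)\setminus(Y_0\cup Y_1)$ is totally disconnected.*

Bernard's statements refer to the static classes of the Aubry set, recalled in §5. He calls a set of orbits *neat* if it has a compact subset that meets each orbit exactly once and has acyclic projection to $M$.

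**Corollary 4** ([B, Theorems 0.12 and 9.2]). *Suppose $\tilde{\mathcal A}(c_0)$ has finitely many static classes. Then $c_0$ is interior to its forcing class in each of the following cases.*

1. *The set $\tilde{\mathcal N}(c_0)\setminus\tilde{\mathcal A}(c_0)$ is nonempty and consists of finitely many orbits.*
2. *There are at least two static classes, and for each ordered pair of distinct classes the set of orbits of $\tilde{\mathcal N}(c_0)$ heteroclinic from the first to the second is neat.*

For the diffusion theorem, take $M=\mathbb T\times Q$, fix a point $0\in Q$, and assume
$$L(t,q_1,q_2,\dot q_1,\dot q_2)>L(t,q_1,0,\dot q_1,0)\quad\text{whenever }(q_2,\dot q_2)\ne(0,0).\tag{1}$$
This includes the example $H=H_1(t,q_1,p_1)+|p_2|^2-V_1(q_2)V_2(t,q)$ of [B, §0.4], where $V_2>0$ and $V_1\ge0$ vanishes exactly at $0$.

Put $Z=\mathbb T\times\{0\}$ and $c_\kappa=[\kappa\,dq_1]$. By (1), $\partial_{q_2}L$ and $\partial_{\dot q_2}L$ vanish on $TZ$, so the cylinder $\Lambda=\{q_2=0,\ p_2=0\}$ is invariant under the flow. Call $\kappa$ *circular* if $I(u)=Z$ for some solution $u$ of class $c_\kappa$. We will see that $\tilde I(u)$ is then a rotational invariant circle in $\Lambda$.

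Given a finite connected covering $\rho:\hat M\to M$, let $\hat\Lambda\subset T^*\hat M$ be the preimage of $\Lambda$. Let $\hat{\mathcal N}\subset T^*\hat M$ be the Mañé set of the lifted system at the class $\rho^*c_\kappa$.

**Theorem 5.** *Assume (1). Suppose that for every circular $\kappa$ there is such a covering for which $\hat{\mathcal N}\setminus\hat\Lambda$ is totally disconnected and one of the following holds.*

*(a) The set $\hat\Lambda$ is disconnected.*

*(b) The set $\hat{\mathcal N}\setminus\hat\Lambda$ is nonempty, and every rotational invariant circle in $\Lambda$ that contains a periodic point consists of periodic points.*

*Then all the $c_\kappa$ lie in one forcing class. For all real $\kappa,\kappa'$ there are a trajectory and an integer $n\ge1$ with $p_1(0)=\kappa$ and $p_1(n)=\kappa'$.*

Bernard's diffusion theorem [B, Theorems 0.4 and 11.3] assumes (b) for all $\kappa$, with $\hat{\mathcal N}\setminus\hat\Lambda$ a finite union of orbits of the time-one map. Such a set is countable, hence totally disconnected.

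### Earlier work

Diffusion along a cylinder goes back to Arnold [Ar]. The large gap problem was solved by geometric methods in [DLS, T] and by variational methods in [CY, B]. Gidea, de la Llave and Seara [GLS] obtain diffusion with almost no information on the inner dynamics, using normal hyperbolicity and transversality. Those hypotheses differ from the ones above, and their conclusions do not concern forcing.

For the forcing theorems themselves, the proofs I know follow [B] and treat the two mechanisms separately. Mandorino [Man] recast the Mather mechanism in terms of composition of costs and extended it to families of Hamiltonians. Bernard, Kaloshin and Zhang [BKZ, Appendix B] treated two static classes with totally disconnected heteroclinics, by reduction to the neat case. Both mechanisms are used in [KZ]. Cheng's related connecting lemma [Ch, Theorem 6.5] also assumes finitely many static classes.

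### What is new

The new contribution is Theorem 1 and its proof in §§3–4. Bernard restricts a pseudograph to an open set at single instants. To show that such a restriction is inactive, he needs a detailed description of the solution near that set. We impose each constraint for a long time. Constrained minimizers then approach the Mañé set, so any constraint whose boundary misses that set is inactive.

This removes the following parts of the proof in [B]:

- dual and conjugate solutions (§3.6);
- elementary solutions and the construction of heteroclinic orbits (§4);
- localized evolution operators and their seminorms (§6);
- the separate proof of the Mather mechanism (§8);
- the ordering of static classes and the three-step proof of the Arnold mechanism (§9).

The conclusions are also stronger. Corollary 3 allows any number of static classes. Theorem 5(a) makes no genericity assumption on the inner dynamics, and condition (a) holds for every nontrivial covering of the form $\mathbb T\times\hat Q$.

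Several ideas are borrowed. Minimizing under constraints that turn out to be inactive is a method of Mather [M2] and Bessi [Bes]. Switching between closed forms where they agree is from [M3]. The material of §2 and Lemma 9 is standard Mather–Mañé–Fathi theory [M3, F1], and we prove what we use. The use of coverings is due to Fathi [F2] and Contreras–Paternain [CP]. The approximation of the Peierls barrier by finite minima and the descent of forcing from a covering are from [B].

## 2. The action and calibrated chains

We use two classical facts.

**(S) Semiconcave functions** [CS]. A semiconcave function on $M$ is Lipschitz, and its differential is continuous on the set where it exists. If a sum of two semiconcave functions has a local minimum at a point, both are differentiable there, with opposite differentials. A finite-valued infimum of uniformly semiconcave functions is semiconcave.

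**(T) Minimizers** [M1, F1]. Minimizers for $A^n_\eta(x,y)$ exist and are projections of Hamiltonian trajectories $(\gamma,p)$. The function $A_\eta^n$ is semiconcave on $M^2$, and $(\eta_x-p(0),\,p(n)-\eta_y)$ is a superdifferential at $(x,y)$.

Here is the usual reason for the second sentence of (T). Minimizers have bounded action, hence bounded speed at some time, hence bounded speed at all times by completeness. Deform a minimizer by interpolating linearly, in a parallel frame, between displacements of its ends. The resulting action touches $A^n_\eta$ from above and has uniformly bounded second derivatives. The first variation formula gives its differential.

Since $L\ge2|\dot x|-C$, minimizers have bounded length when $n$ is fixed and $\|\eta\|_\infty\le1$. Hence $A^n_\eta\to A^n_0$ uniformly as $\|\eta\|_\infty\to0$.

### The Peierls barrier

Translating the fibres by a closed form, we assume $c_0=0$. Write $A^n=A^n_0$, $A=A^1$ and $\tilde{\mathcal N}=\tilde{\mathcal N}(0)$.

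Since $A^{n+1}=A*A^n=A^n*A$, the functions $A^n$ are equi-Lipschitz. The sequence $\max A^n$ is subadditive, the sequence $\min A^n$ is superadditive, and their difference is bounded. By Fekete's lemma there is $\ell$ with $\min A^n\le n\ell\le\max A^n$ for all $n$. Subtract $\ell$ from $L$. The $A^n$ are now uniformly bounded, so the solutions are exactly the functions with $u*A=u$. They are semiconcave and equi-Lipschitz.

Define
$$h=\liminf_n A^n=\lim_{j\to\infty}\ \lim_{k\to\infty}\ \min_{j\le n\le k}A^n.\tag{2}$$
Both limits on the right are uniform, by equicontinuity. Passing to these limits gives $A*h=h*A=h$, and $u*h=u$ for every solution $u$. Thus $h(x,\cdot)$ is a solution, and so is $f*h$ for every continuous $f$.

A *chain* of length $n$ is a sequence $z=(z_0,\dots,z_n)$ in $M$. Its *edges* are the pairs $(z_i,z_{i+1})$, and its action is $A(z)=\sum A(z_i,z_{i+1})$. Define $A_\eta(z)$ likewise. For every solution $u$, including $u=h(x,\cdot)$, we have
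$$u(z_n)\le u(z_0)+A(z),\qquad u(y)\le u(x)+h(x,y),\qquad h(z_0,y)\le A(z)+h(z_n,y).\tag{3}$$
We use these inequalities freely. They imply $h(x,x)\ge0$ and the triangle inequality for $h$.

A finite or infinite chain is *calibrated* by $u$ if $u(z_{i+1})=u(z_i)+A(z_i,z_{i+1})$ for every edge. Put
$$e(P)=(\pi P,\pi\phi P),\qquad\Gamma(u)=e(\tilde I(u)),\qquad\Gamma=e(\tilde{\mathcal N}).$$

**Lemma 6.** *Let $u$ be a solution.*

*(a) The forward orbits in $\tilde I(u)$ are exactly the sequences $(du_{x_n})_{n\ge0}$ with $(x_n)_{n\ge0}$ calibrated by $u$. The set $\tilde I(u)$ is a compact invariant graph over $I(u)$.*

*(b) If $b$ is a limit point of such a sequence $(x_n)$, then $u(x_n)+h(x_n,b)=u(b)$ for all $n$.*

*(c) If $u(x_0)+A(x_0,x_1)+h(x_1,y)\le u(y)$ for some $y$, then $(x_0,x_1)\in\Gamma(u)$. In particular $\tilde I(u)$ is nonempty.*

*(d) The set $\tilde{\mathcal N}$ is compact, and $e$ is injective on it.*

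*Proof.* (a) Let $(x,x')$ be a calibrated edge. Then $x$ minimizes $u+A(\cdot,x')$. By (S) and (T), $du_x$ exists and is the initial covector of every minimizer from $x$ to $x'$. If $du_{x'}$ exists, it equals $\phi(du_x)$, because $u(x)+A(x,\cdot)$ touches $u$ from above at $x'$. So calibrated sequences give orbits in $G=G(0,u)$.

Conversely, every point of $M$ is the end of a calibrated edge. Hence for $P\in G$ the point $\phi^{-1}P$ lies in $G$, and the edge $e(\phi^{-1}P)$ is calibrated. By continuity the same holds with the compact set $\overline G$ in place of $G$. Thus $\tilde I(u)$ is compact and invariant, and its orbits project to calibrated sequences $(x_n)$. By (S), the only point of $\overline G$ above $x_n$ is $du_{x_n}$.

(b) Let $x_k\to b$ along a subsequence in $u(x_k)-u(x_n)\ge A^{k-n}(x_n,x_k)$. This gives $u(b)-u(x_n)\ge h(x_n,b)$, and (3) gives the reverse inequality.

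(c) Using $h=A*h$, choose $x_2,x_3,\dots$ with $h(x_1,y)=A(x_1,\dots,x_n)+h(x_n,y)$. Then
$$u(x_0)+A(x_0,\dots,x_n)\le u(y)-h(x_n,y)\le u(x_n),$$
so the sequence is calibrated. Edges satisfying the hypothesis exist because $u=u*A*h$.

(d) A point $P\in\tilde{\mathcal N}$ is the initial covector of every minimizer with ends $e(P)$, so $e(P)$ determines $P$. The set $\tilde{\mathcal N}$ is bounded because solutions are equi-Lipschitz. Suppose $P_k\in\tilde I(u_k)$ and $P_k\to P$. After adding constants and passing to a subsequence, $u_k$ converges to a solution $u'$. The projected orbit of $P$ is calibrated by $u'$, and its trajectory on $[0,1]$ is a minimizer. The proof of (a) gives $P\in\tilde I(u')$. ∎

## 3. Long constrained chains

Let $V\subset M^2$ be a compact set containing all the edges of some infinite calibrated sequence. A *$V$-chain* is a chain whose edges, except possibly the first, lie in $V$.

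A *waiting chain* at $b$ is a chain $b=z_0,\dots,z_n$ with $A(z)+h(z_n,b)=0$. Let $\mathcal A_V$ be the set of points that have waiting chains of every length $n\ge0$ with all edges in $V$. This set is compact, and $h(b,b)=0$ on it.

Every limit point $b$ of a calibrated sequence $(x_k)$ with edges in $V$ belongs to $\mathcal A_V$. Indeed, Lemma 6(b) gives
$$A(x_k,\dots,x_{k+n})+h(x_{k+n},b)=u(b)-u(x_k),$$
and we take a subsequential limit with $x_k\to b$. In particular $\mathcal A_V$ is nonempty. For any solution $u$, define a new solution
$$u_V(y)=\min_{b\in\mathcal A_V}\,[u(b)+h(b,y)].$$

Below, $o(1)$ denotes an error tending to zero as $m\to\infty$, uniformly in the chain and in $y$.

**Lemma 7.** *Every $V$-chain $z$ of length $m$ satisfies*
$$A(z)\ge\min_{b\in\mathcal A_V}\,[h(z_0,b)+h(b,z_m)]-o(1).$$

*Proof.* Otherwise there are arbitrarily long $V$-chains that violate the inequality by a fixed positive amount. Their actions are bounded above. Fix a solution $u$. The nonnegative defects $u(z_i)+A(z_i,z_{i+1})-u(z_{i+1})$ then have bounded sum.

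Discard the first edge, and cut each chain into about $\sqrt m$ pieces of length about $\sqrt m$. One piece has total defect $O(m^{-1/2})$. A subsequence of these pieces converges pointwise to an infinite calibrated sequence with edges in $V$. That sequence has a limit point $b\in\mathcal A_V$. So, along a further subsequence, our chains contain points $z_j$ tending to $b$. By (3),
$$A(z)\ge h(z_0,z_j)+h(z_j,z_m)-2h(z_j,z_j).$$
Since $h$ is uniformly continuous and $h(b,b)=0$, this is a contradiction. ∎

**Lemma 8.** *Fix a solution $u$. For every $y\in M$ and every $V$-chain $z$ of length $m$,*
$$u(z_0)+A(z)+h(z_m,y)\ge u_V(y)-o(1).$$
*If the left side is at most $u_V(y)+o(1)$, then every edge of $z$ is within $o(1)$ of $\Gamma$, and the first two edges are within $o(1)$ of $\Gamma(u)$.*

*Proof.* Lemma 7 and (3) give $u(z_0)+A(z)\ge u_V(z_m)-o(1)$. Adding $h(z_m,y)$ proves the inequality.

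Now assume the upper bound, and consider an edge $(z_i,z_{i+1})$. If $i\ge m/2$, apply Lemma 7 to the part of $z$ before this edge. We get
$$u_V(z_i)+A(z_i,z_{i+1})+h(z_{i+1},y)\le u_V(y)+o(1).$$
By Lemma 6(c) and compactness, the edge is within $o(1)$ of $\Gamma(u_V)$.

If $i<m/2$, apply Lemma 7 to the part after the edge. For some $b\in\mathcal A_V$ we get
$$u(z_i)+A(z_i,z_{i+1})+h(z_{i+1},b)+h(b,y)\le u_V(y)+o(1)\le u(b)+h(b,y)+o(1).$$
Cancel $h(b,y)$. By Lemma 6(c) and compactness, the edge is within $o(1)$ of $\Gamma(u)$. ∎

## 4. Proof of Theorem 1

### The constrained problem

Let $W$ be the set of points of $M^2$ that have a nearest point in $\Gamma$ belonging to $e(\tilde W)$. Define $V$ in the same way from $\tilde V$. These sets are compact. By Lemma 6(d), $e(\tilde W)$ and $e(\tilde V)$ are open and closed in $\Gamma$. Therefore
$$W\cup V=M^2,\qquad W\cap\Gamma=e(\tilde W)\subset\operatorname{int}W,\qquad V\cap\Gamma=e(\tilde V)\subset\operatorname{int}V.\tag{4}$$
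Each of $W,V$ contains the edges of an infinite calibrated sequence, so §3 applies to both.

Let $D_m$ be the compact set of pairs $(z,z')$ of chains of length $m$ such that

- all edges of $z$ and the first edge of $z'$ lie in $W$;
- the other edges of $z'$ lie in $V$.

Fix a solution $u$, and put $w=u_W$ and $v=w_V$. On $D_m\times M$ define
$$\Psi(z,z',y)=u(z_0)+A(z)+h(z_m,z'_0)+A(z')+h(z'_m,y).$$
By the definition of $E$, there are representatives of a basis of $E$ that all vanish on one open neighbourhood $U$ of $\pi(\tilde X\cap\tilde I(w))$. Call $(z,z')$ *free* if $z'_0\in U$ and every edge lies in the interior of its prescribed set. This is an open condition.

**Claim.** *For all large $m$ and all $y$, every minimizer of $\Psi(\cdot,\cdot,y)$ on $D_m$ is free.*

*Proof.* We first show that the minimum is at most $v(y)$. Choose $a\in\mathcal A_W$ and $b\in\mathcal A_V$ with
$$v(y)=u(a)+h(a,b)+h(b,y).$$
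Given $\delta>0$, form a chain $x=(x_0,\dots,x_n)$ by joining

- a waiting chain $(a,x_1)$ of length one in $W$;
- a chain from $x_1$ to $b$ of action at most $h(x_1,b)+\delta$;
- a waiting chain of length $m$ at $b$ in $V$.

The triangle inequality gives
$$A(x)+h(x_n,y)\le h(a,b)+h(b,y)+\delta.$$
Let $(x_j,x_{j+1})$ be the last edge outside $V$, with $j=0$ if there is none. This edge lies in $W$, and $j+m\le n$. Put $z'=(x_j,\dots,x_{j+m})$, and let $z$ be a waiting chain of length $m$ at $a$ in $W$. Then $(z,z')\in D_m$, and (3) gives
$$\Psi(z,z',y)\le u(a)+\bigl[A(z)+h(z_m,a)\bigr]+A(x)+h(x_n,y)\le v(y)+\delta.$$
This proves the upper bound.

Next write $\Psi-v(y)$ as
$$\bigl[u(z_0)+A(z)+h(z_m,z'_0)-w(z'_0)\bigr]+\bigl[w(z'_0)+A(z')+h(z'_m,y)-v(y)\bigr].$$
By Lemma 8, each bracket is at least $-o(1)$. At a minimizer their sum is at most zero, so both are $o(1)$. Lemma 8 now places every edge within $o(1)$ of $\Gamma$. By (4), for large $m$ no edge lies on $\partial W$ or $\partial V$.

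By the same lemma, any limit as $m\to\infty$ of the first two edges of $z'$ has the form $e(P)\in W$, $e(P')\in V$, with $P,P'\in\tilde I(w)$. The edges are consecutive and $\tilde I(w)$ is an invariant graph, so $P'=\phi P$. Hence $P\in\tilde X\cap\tilde I(w)$. It follows that $z'_0\in U$ for large $m$, uniformly in $y$. ∎

Fix such an $m$. The continuous function $\Psi(z,z',y)-\min_{D_m}\Psi(\cdot,\cdot,y)$ is positive on the compact set of triples for which $(z,z')$ is not free. So there is $\varepsilon>0$ such that the conclusion of the Claim holds for every continuous function uniformly within $\varepsilon$ of $\Psi$.

### Changing the cohomology class

Suppose Theorem 1 is false. Then there are classes $c_k,c'_k\to0$ with $c'_k-c_k\in E$, and pseudographs $G_k$ of class $c_k$, such that
$$\text{no pseudograph of class }c'_k\text{ has its closure in }\bigcup_{n=1}^k\phi^n(G_k).\tag{5}$$
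Write $G_k=G(\eta_k,u_k)$ with $\eta_k\to0$ and $\min u_k=0$. The solutions $u_k*h$ are uniformly bounded and equi-Lipschitz, so along a subsequence they converge uniformly to a solution $u$. Take $U,m,\Psi,\varepsilon$ as above for this $u$. By the choice of $U$, we can represent $c'_k$ by forms $\eta'_k\to0$ with $\eta'_k=\eta_k$ on $U$.

By (2), there is a finite set $F$ of positive integers such that $B_\eta=\min_{n\in F}A^n_\eta$ satisfies $\|B_0-h\|_\infty<\varepsilon/4$. Put
$$\Psi_k(z,z',y)=(u_k*B_{\eta_k})(z_0)+A_{\eta_k}(z)+B_{\eta_k}(z_m,z'_0)+A_{\eta'_k}(z')+B_{\eta'_k}(z'_m,y).$$
For large $k$ this function is within $\varepsilon$ of $\Psi$, so its minimizers on $D_m$ are free for every $y$. Fix such a $k$ with $k\ge2m+3\max F$. The function
$$v_k(y)=\min_{D_m}\Psi_k(\cdot,\cdot,y)$$
is semiconcave by (S) and (T).

Take any $y$, a minimizer $(z,z')$, and a point $x$ realizing $(u_k*B_{\eta_k})(z_0)$. Choose times in $F$ realizing the three $B$ terms. Join the successive points
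$$x,\ z_0,\dots,z_m,\ z'_0,\dots,z'_m,\ y$$
by the corresponding minimizing curves. Their total duration is an integer between $1$ and $k$.

Since $(z,z')$ is free, each intermediate point is an unconstrained local minimum of the sum of the two adjacent actions. By (S) and (T), the incoming and outgoing momenta agree there. This includes $z'_0$, where the form changes, because $\eta_k=\eta'_k$ on $U$. The curves therefore form one Hamiltonian trajectory.

The same argument at $x$ shows that $u_k$ is differentiable at $x$, and that the trajectory starts at the point of $G_k$ above $x$. The last action, plus a constant, touches $v_k$ from above at $y$. So if $v_k$ is differentiable at $y$, the trajectory ends at the point of $G(\eta'_k,v_k)$ above $y$.

Let $K$ be the set of all points $x$ arising in this way as $y$ varies. It is compact, since being a minimizer is a closed condition. By (S), $G_k\cap\pi^{-1}K$ is compact too. Consequently
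$$\overline{G(\eta'_k,v_k)}\subset\bigcup_{n=1}^k\phi^n(G_k\cap\pi^{-1}K),$$
which contradicts (5). This proves Theorem 1 and Corollary 2. ∎

## 5. The Arnold mechanism

We use three classical facts about compact metric spaces [N, Chapter V]. A *continuum* is a nonempty compact connected set.

- **(P1)** If no component meets both of two closed sets, then some open and closed set contains the first and misses the second.
- **(P2)** In a continuum with more than one point, every nonempty open subset contains a continuum with more than one point.
- **(P3)** (Sierpiński) A continuum covered by countably many pairwise disjoint closed sets lies in one of them.

*Proof of Corollary 3.* By (P1), split $\tilde{\mathcal N}$ into disjoint open and closed sets $\tilde W\supset Y_0$ and $\tilde V\supset Y_1$. The set $\tilde X=\tilde W\cap\phi^{-1}\tilde V$ is open and closed in $\tilde{\mathcal N}$. It misses $Y_0\cup Y_1$ by forward invariance, so its components are acyclic.

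By (P1) and compactness, $\tilde X$ is a finite disjoint union of compact acyclic sets. It therefore has an open neighbourhood $O\subset T^*M$ whose loops are all zero in $H_1(T^*M,\mathbb R)$.

Given a solution $u$, extend $du|_{I(u)}$ to a continuous section $\sigma$ of $T^*M$. The open set $\sigma^{-1}O$ contains $\pi(\tilde X\cap\tilde I(u))$, and its loops $\gamma=\pi\sigma\gamma$ are zero in $H_1(M,\mathbb R)$. So every closed form on $M$ has a primitive on $\sigma^{-1}O$. Subtracting the differential of a cut-off primitive makes the form vanish near $\pi(\tilde X\cap\tilde I(u))$. Thus Theorem 1 applies with $E=H^1(M,\mathbb R)$.

Finally, suppose $\tilde{\mathcal N}\setminus(Y_0\cup Y_1)$ is totally disconnected. A component meeting both $Y_0$ and $Y_1$ would also meet this set, contradicting (P2). Components meeting neither are points, hence acyclic. ∎

To deduce Corollary 4 we recall its terminology. Put
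$$\mathcal A=\{x:h(x,x)=0\},\qquad d(x,y)=h(x,y)+h(y,x)\ge0.$$
The *static classes* are the equivalence classes of the relation $d=0$ on $\mathcal A$. The same name is used for the parts of $\tilde{\mathcal N}$ above them.

**Lemma 9.** *(a) We have $\pi\tilde{\mathcal A}=\mathcal A$ and $\tilde{\mathcal A}=\tilde{\mathcal N}\cap\pi^{-1}\mathcal A$. The static classes are compact and forward invariant.*

*(b) Let $(x_n)_{n\in\mathbb Z}$ be the projection of an orbit in $\tilde I(u)$. Its backward limit points $a$ lie in one static class, its forward limit points $b$ lie in one static class, and*
$$h(a,x_0)+h(x_0,b)=u(b)-u(a).\tag{6}$$
*If the two classes coincide, the orbit lies in $\tilde{\mathcal A}$.*

*Proof.* (a) For $x\in\mathcal A$, choose $x'$ with $A(x,x')+h(x',x)=0$. Lemma 6(c) puts $(x,x')$ in $\Gamma(u)$ for every $u$. So $\tilde{\mathcal N}$ has exactly one point above $x$, and this point lies in every $\tilde I(u)$. Also $h(x,x')\le h(x,x)+A(x,x')$, so $d(x,x')=0$. This gives forward invariance, and compactness follows from continuity of $h$.

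Conversely, if $x\in\pi\tilde{\mathcal A}$, apply Lemma 6(b) to $u=h(x,\cdot)$ with $x_0=x$. It gives $h(x,x)=0$.

(b) Lemma 6(b), and the same argument backwards, give
$$u(x_n)+h(x_n,b)=u(b),\qquad u(a)+h(a,x_n)=u(x_n).$$
These imply (6). Letting $x_n$ tend to any forward limit point $b'$ gives $h(b',b)=u(b)-u(b')$. By symmetry $d(b,b')=0$. Backward limit points are treated in the same way. Finally, (6) and (3) give
$$h(x_0,x_0)\le h(x_0,b)+h(b,a)+h(a,x_0)\le d(a,b).\qquad∎$$

*Proof of Corollary 4.* In both cases there are at least two static classes, by Lemma 9(b) in case 1. Let $Y_0$ be one class and $Y_1$ the union of the others. In case 1 the rest of $\tilde{\mathcal N}$ is countable, so Corollary 3 applies.

In case 2, Lemma 9(b) shows that $\tilde{\mathcal N}$ is a countable disjoint union of compact sets. These are the static classes and the iterates $\phi^n\tilde K$, $n\in\mathbb Z$, of the sets $\tilde K$ given by neatness. Each $\tilde K$ is acyclic in $T^*M$ because its projection is acyclic in $M$. So is its image under the homeomorphism $\phi^n$. By (P3), every component of $\tilde{\mathcal N}$ lies in a static class or in one of these acyclic sets. Corollary 3 applies again. ∎

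## 6. Proof of Theorem 5

We show that each $c_\kappa$ is interior to its forcing class. Normalize as in §2, using the form $\kappa\,dq_1$. This preserves (1) and $\Lambda$.

**The Mañé set lies in $\Lambda$.** Let $r(q_1,q_2)=(q_1,0)$. By (1), applying $r$ to a curve strictly lowers its action unless the curve lies in $Z$. Hence $h(rx,ry)\le h(x,y)$. Since $h=A*h$, the inequality is strict when $x\notin Z$. Taking $y=x$ gives $\mathcal A\subset Z$.

If some $x_0\in I(u)$ were outside $Z$, then (6) would give
$$u(b)-u(a)>h(a,rx_0)+h(rx_0,b),$$
contrary to (3). So $I(u)\subset Z$. Minimizers between points of $Z$ stay in $Z$, and hence have $p_2=0$. Thus $\tilde I(u)\subset\Lambda$ for every solution $u$.

**Noncircular $\kappa$.** Every $I(u)$ is a proper closed subset of the circle $Z$, so it has a contractible neighbourhood in $M$. Corollary 2 applies with $R(c_\kappa)=H^1(M,\mathbb R)$.

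**Circular $\kappa$.** Take a solution $u$ with $I(u)=Z$, and take the covering in the hypothesis. By path lifting, $\hat u=u\circ\rho$ is a solution upstairs, with the same normalization. The set $\tilde I(\hat u)$ is the full preimage of $\tilde I(u)$, so it meets every component of $\hat\Lambda$.

We first check that (b) implies (a). Assume (b), and suppose $\hat\Lambda$ is connected. Then $\hat Z=\rho^{-1}Z=I(\hat u)$ is a single circle, on which the dynamics induces a homeomorphism $f$. By (b), either $f$ has no periodic points or all its points are periodic. For any solution $v$ upstairs, $g=v-\hat u$ satisfies $g\circ f\le g$ on $\hat Z$, by (3). In both cases $g$ is constant on $\hat Z$:

- If $f$ has no periodic points, it has a unique minimal set, by Poincaré's theorem [KH, §11.2]. Fix a point $\omega$ of this set. It is a forward and backward limit point of every orbit. The monotone sequence $g(f^nx)$ therefore has limit $g(\omega)$ at both ends, so $g(x)=g(\omega)$.
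- If all points are periodic, then $g\circ f=g$, so the orbits of $f$ are also calibrated by $v$. Lemma 6(a) and (d) give $dv=d\hat u$ at every point of the smooth circle $\hat Z$.

The projected Aubry set upstairs lies in $\hat Z$. Taking $v=\hat h(a,\cdot)$, where $\hat h$ is the barrier upstairs, we get $\hat h(a,b)=\hat u(b)-\hat u(a)$ for any two of its points. So there is only one static class. Lemma 9 gives $\hat{\mathcal N}\subset\tilde I(\hat u)\subset\hat\Lambda$, contradicting (b).

Thus $\hat\Lambda$ is disconnected in either case. Its finitely many components are closed and invariant under the flow. Let $Y_0$ be the part of $\hat{\mathcal N}$ in one component, and $Y_1$ the part in the others. By Corollary 3, $\rho^*c_\kappa$ is interior to its forcing class upstairs.

**Descent from the covering.** It remains to check that $\rho^*c\vdash_N\rho^*c'$ implies $c\vdash_Nc'$. Lift a pseudograph $G$ of class $c$, and let $\eta'$ represent $c'$. There is a pseudograph $\hat G'=G(\rho^*\eta',\hat v)$ whose closure lies in the union of the first $N$ iterates of the lift. Put
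$$v(y)=\min_{\hat y\in\rho^{-1}y}\hat v(\hat y).$$
Locally $v$ is a finite minimum of semiconcave functions, so it is semiconcave. Where $v$ is differentiable, a minimizing branch is semiconcave and touches $v$ from above, so it has the same differential. Hence $G(\eta',v)$ and its closure lie in the image in $T^*M$ of the compact set $\overline{\hat G'}$. That image lies in $\bigcup_{n=1}^N\phi^nG$, as required.

**Conclusion.** Every $c_\kappa$ is interior to its forcing class. Since $\mathbb R$ is connected, all the $c_\kappa$ lie in one class. In particular, the forward iterates of $G(\kappa\,dq_1,0)$ cover a pseudograph $G(\kappa'dq_1,v)$. At a minimum point of $v$ we have $dv=0$ by (S), so this pseudograph contains a point with $p_1=\kappa'$. That point is the image under some $\phi^n$, $n\ge1$, of a point with $p_1=\kappa$. ∎
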